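\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AdS}{\mathbb H^3_1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\di}{\operatorname{diag}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\renewcommand{\d}{\mathrm d}

\begin{document}
\title[Tori and waves of infinite type]{Timelike constant mean curvature tori and doubly periodic waves of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

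\begin{abstract}
By theorems of Pinkall--Sterling and Hitchin, doubly periodic solutions of the elliptic sinh-Gordon equation are of finite type. Hence constant mean curvature tori in Riemannian space forms are described by algebraic curves.

We show that this fails for the hyperbolic sinh-Gordon and sine-Gordon equations. For a residual set of values $H>1$, anti-de Sitter three-space contains real analytic, embedded, timelike tori of constant mean curvature $H$ and of infinite type. There are also Lorentz harmonic tori of infinite type in the two-sphere. Almost every lattice, suitably rescaled, consists of periods of a sinh-Gordon solution of infinite type, whereas a lattice with rational null directions never does.

Finally, we obtain smooth solutions of the KdV equation which are periodic in space and in time and have infinitely many open gaps.
\end{abstract}
\maketitle

\section*{Introduction}
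The theory of constant mean curvature tori rests on a finiteness theorem. Pinkall and Sterling \cite{PS} and Hitchin \cite{Hi} proved that a doubly periodic solution of the elliptic sinh-Gordon equation is of \emph{finite type}, and Bobenko \cite{Bo} then expressed all constant mean curvature tori in $\R^3$, $\mathbb S^3$ and $\mathbb H^3$ by theta functions. The theorem extends to large classes of harmonic tori in symmetric spaces \cite{BFPP}. Both periods are needed, see \cite{Kl}. Embedded tori in $\mathbb S^3$ are more special still: by work of Brendle \cite{Br} and Andrews--Li \cite{AL}, they are surfaces of revolution.

The same complex integrable system has real forms in which the coordinates and the spectral parameter are real, see \cite{Ko}. They describe pseudospherical surfaces and their Lorentz harmonic Gauss maps \cite{MS}, and timelike constant mean curvature surfaces in Minkowski space \cite{DIT} and in anti-de Sitter space $\AdS$ \cite{BG}. Solutions of finite type are constructed as in the elliptic case \cite{Kot, MS}, and one may ask whether they again account for all doubly periodic solutions. The proof in \cite{PS} uses that an elliptic operator on a torus has finite-dimensional kernel, so it does not apply.

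In analytic terms, the question is whether a solution of an integrable evolution equation which is periodic in space and in time must be a finite-gap solution. For the Benjamin--Ono equation, G\'erard, Kappeler and Topalov \cite{GKT} showed that it need not be. They pointed out that no result of this kind was known for equations such as KdV or the nonlinear Schr\"odinger equation.

We answer the question in the negative for the hyperbolic sinh-Gordon and sine-Gordon equations and for KdV, in Theorems \ref{thm:main} and \ref{thm:kdv}. The sinh-Gordon examples can be made to satisfy the closing conditions of surfaces. For a residual set of values $H>1$, the homogeneous torus of mean curvature $H$ in $\AdS$ is a limit of embedded real analytic tori of infinite type with the same constant mean curvature. These tori have no continuous symmetry, so the theorem of Andrews--Li has no timelike analogue either. In the opposite direction, Theorem \ref{thm:criterion} recovers the finiteness theorem under an arithmetic condition, which for real solutions holds whenever the null curves are closed.

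Two of our tools come from the elliptic theory. Raising the spectral genus by opening a node is the method of Ercolani--Kn\"orrer--Trubowitz \cite{EKT}. Isoperiodic, or Whitham, deformations were studied in \cite{GS} and applied to tori in \cite{KSS, HKS}; for nodal curves see also \cite{Og}. A hierarchy of bifurcations of time-periodic Benjamin--Ono waves appears in \cite{Wi}. The feature of the hyperbolic real forms which we exploit is that their real locus reaches the point $\zeta=\infty$ of the spectral curve. As a result, bifurcation points are \emph{dense} on each of our families of tori. We prove that a nondegeneracy condition survives every such bifurcation (Proposition \ref{prp:node}), so that infinitely many can be performed in succession.

Our parameter sets are residual in the sense of Baire. We expect them to have measure zero, but we do not prove this, and we do not treat the nonlinear Schr\"odinger equation.

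\section{Timelike constant mean curvature surfaces in $\AdS$}
This section recalls the extended frame, the surfaces and harmonic maps defined by it, and the notion of finite type.

\subsection{Extended frames}
Let $\omega:\R^2\to\C$ be smooth. For $\zeta\in\C^\times$ put $\lambda=\zeta^2$ and $\alpha=U\,\d u+V\,\d v$, where
\[
U=\frac12\begin{pmatrix}-\omega_u&\zeta\\-\zeta&\omega_u\end{pmatrix},\qquad
V=\frac1{2\zeta}\begin{pmatrix}0&e^{\omega}\\-e^{-\omega}&0\end{pmatrix}.
\]
We write $E_{ij}$ for the matrix units, $e_1=E_{12}-E_{21}$ and $e_3=\di(1,-1)$. Then $V_u-U_v+[U,V]=\frac12(\omega_{uv}+\sinh\omega)e_3$. Thus $\d+\alpha$ is flat exactly when
\begin{equation}\label{eq:shG}
\omega_{uv}+\sinh\omega=0.
\end{equation}
The \emph{extended frame} $F=F_\zeta$ is then defined by $F^{-1}\d F=\alpha$ and $F(0,0)=\id$.

We consider two real forms, labelled by a sign $\varepsilon$. A solution has \emph{sign} $\varepsilon=1$ if it is real; then $F_\zeta\in{\rm SL}_2\R$ for real $\zeta$. It has \emph{sign} $\varepsilon=-1$ if $\omega=i\phi$ with $\phi$ real; then $\phi_{uv}+\sin\phi=0$, and $F_\zeta\in{\rm SU}_2$ for real $\zeta$.

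In the second case
\begin{equation}\label{eq:harmonic}
\mathcal N=F_\zeta\,(ie_3)\,F_\zeta^{-1}:\R^2\to\mathbb S^2\subset\mathfrak{su}_2
\qquad(\zeta\in\R^\times)
\end{equation}
is Lorentz harmonic. Indeed $[V,[U,e_3]]$ is diagonal, so $\mathcal N_{uv}$ is a multiple of $\mathcal N$.

\subsection{The surfaces}
We realize $\AdS$ as ${\rm SL}_2\R$ inside the real $2\times2$ matrices with the quadratic form $-\det$. For $\mu>1$ put
\begin{equation}\label{eq:H}
P=\di(\mu^{-1},\mu),\qquad \varrho=\frac{\mu^2-\mu^{-2}}2,\qquad H=\frac{\mu^4+1}{\mu^4-1}.
\end{equation}
The following formula of Sym--Bobenko type is known, see \cite{BG}.

\begin{Proposition}\label{prp:sym}
Let $\omega$ be a real solution of \eqref{eq:shG}. Then $f=F_\mu PF_{1/\mu}^{-1}$ is a timelike immersion into $\AdS$ with fundamental forms
\[
{\rm I}=\varrho^2e^{-\omega}\,\d u\,\d v,\qquad {\rm II}=\frac\varrho2(\d u^2+\d v^2)+H\,{\rm I}.
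\]
In particular it has constant mean curvature $H$.
\end{Proposition}
\begin{proof}
Under the isometry $Y\mapsto F_\mu^{-1}YF_{1/\mu}$ the vectors $f_u$ and $f_v$ become $\varrho E_{12}$ and $\varrho e^{-\omega}E_{21}$. Hence $Pe_3$ represents a unit normal. The diagonal parts of $f_{uu}$ and $f_{vv}$ both become $\frac\varrho2Pe_3$, and that of $f_{uv}$ becomes $\frac\varrho2e^{-\omega}\di(\mu,-\mu^{-1})$. Taking inner products gives the formulas.
\end{proof}

\begin{Example}[Homogeneous tori]\label{ex:vacuum}
For $\omega=0$ we get $f=e^{\vartheta_1e_1}Pe^{-\vartheta_2e_1}$, where $2\vartheta_1=\mu u+v/\mu$ and $2\vartheta_2=u/\mu+\mu v$. The singular values of $P$ are distinct. Therefore $f$ embeds the quotient of the $(\vartheta_1,\vartheta_2)$-plane by the lattice spanned by $(\pi,\pm\pi)$.
\end{Example}

\begin{Remark}\label{rm:converse}
Consider any timelike surface in $\AdS$ with constant mean curvature $H>1$ and distinct real principal curvatures, written as $H\pm e^\omega/\varrho$. By the Codazzi equations it has local null coordinates with ${\rm I}$ as above and ${\rm II}-H\,{\rm I}=\pm\frac\varrho2(\d u^2+\d v^2)$. The Gauss equation is then \eqref{eq:shG}. These coordinates are unique up to translations and a finite group. A compact surface of this kind is therefore finitely covered by a torus $\R^2/\Gamma$, and it defines a doubly periodic real solution of \eqref{eq:shG}.
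\end{Remark}

\subsection{Polynomial Killing fields}
\begin{Definition}
A \emph{polynomial Killing field} is a nonzero polynomial $X$ in $\zeta$, with smooth coefficients $\R^2\to\mathfrak{sl}_2\C$, such that $\d X=[X,\alpha]$. A solution of \eqref{eq:shG} is of \emph{finite type} if it has a polynomial Killing field, and of \emph{infinite type} otherwise. The same words apply to the corresponding surfaces and harmonic maps.
\end{Definition}

The equation $\d X=[X,\alpha]$ means that $X=F^{-1}X_0F$, where $X_0=X(0,0)$. We give the set of solutions the metrizable topology of smooth convergence on compact sets. Let $\cS_d$ be the set of solutions having a polynomial Killing field of degree at most $d$. Normalizing $X_0$ and passing to a subsequence, we see that \emph{$\cS_d$ is closed}.

Suppose that
\begin{equation}\label{eq:X}
X=\begin{pmatrix}\zeta a&b\\-c&-\zeta a\end{pmatrix},
\end{equation}
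where $a,b,c$ depend on $\zeta$ only through $\lambda$. Then $\det X=bc-\lambda a^2$, and $\d X=[X,\alpha]$ becomes
\begin{align}
2a_u&=c-b,& b_u&=\lambda a+\omega_ub,& c_u&=-\lambda a-\omega_uc,\label{eq:Xu}\\
2\lambda a_v&=e^\omega c-e^{-\omega}b,& b_v&=e^\omega a,& c_v&=-e^{-\omega}a.\label{eq:Xv}
\end{align}

\section{An arithmetic criterion for finite type}
Here we show how much of the finiteness theorem can be kept by the classical argument. Let $\omega$ be a solution of \eqref{eq:shG} which is periodic under a lattice $\Gamma\subset\R^2$, and put
\[
\Gamma^*=\{\xi=(k,l)\in\R^2\;|\;\langle\xi,\Gamma\rangle\subset2\pi\Z\}.
\]
The first step is the argument of \cite{PS}.

\begin{Lemma}\label{lem:PS}
If the kernel of $\partial_u\partial_v+\cosh\omega$ on $C^\infty(\R^2/\Gamma)$ is finite-dimensional, then $\omega$ is of finite type.
\end{Lemma}
\begin{proof}
Consider formal series $a=\sum_{n<0}a_n\lambda^n$, $b=1+\sum_{n<0}b_n\lambda^n$ and $c=1+\sum_{n<0}c_n\lambda^n$. The second equation of \eqref{eq:Xu}, the first one, and the condition $bc-\lambda a^2=1$ determine successively $a_n$, $c_n-b_n$ and $c_n+b_n$ as differential polynomials in $\omega_u$. Differentiating $bc-\lambda a^2=1$ gives the third equation of \eqref{eq:Xu}.

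Put $Y=X_v-[X,V]$. Flatness gives $Y_u=[Y,U]$, and $\det X=1$ gives $\operatorname{tr}(XY)=0$. The leading coefficient of $Y$ in $\zeta$ therefore commutes with $e_1$ and is orthogonal to $e_1$. Hence $Y=0$, and \eqref{eq:Xv} holds as well.

It follows that $a_{uv}=-a\cosh\omega$, so every $a_n$ lies in the kernel. Thus there is a relation $\sum_{i=0}^N\beta_ia_{-1-i}=0$ with $\beta_N=1$. Multiply $a,b,c$ by $\sum\beta_i\lambda^i$. The new series $a$ has no term in $\lambda^{-1}$. Consequently the polynomial parts of the new series satisfy \eqref{eq:Xu} and \eqref{eq:Xv}, and they define a polynomial Killing field.
\end{proof}

\begin{Theorem}\label{thm:criterion}
Let $W_0$ be the mean of $W=\cosh\omega$ over $\R^2/\Gamma$. Suppose that there is $d>0$ such that $|kl-W_0|\geq d$ for all but finitely many $(k,l)\in\Gamma^*$. Then $\omega$ is of finite type.
\end{Theorem}
\begin{proof}
By \eqref{eq:shG} we have $2W_u=-(\omega_u^2)_v$ and $2W_v=-(\omega_v^2)_u$. Hence the Fourier series of $W-W_0$ contains only frequencies $\xi'=(k',l')$ with $k'l'\neq0$.

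Fix $R>0$, and let $\Pi$ be the $L^2$-projection onto the frequencies with $|kl|\leq R$. If $\xi$ and $\xi+\xi'$ both satisfy this inequality, then $kl$ and $kl'+k'l$ are bounded, and so $\xi$ is bounded. Thus $\Pi e^{i\langle\xi',\cdot\rangle}\Pi$ has finite rank, and $\Pi(W-W_0)\Pi$ is compact.

Suppose that the kernel in Lemma \ref{lem:PS} contains an infinite orthonormal sequence $\varphi_n$. It tends weakly to zero. With $C=\max|W|$, the equation for $\varphi_n$ gives $\|(1-\Pi)\varphi_n\|\leq C/R$ and
\[
(\partial_u\partial_v+W_0)\Pi\varphi_n=-\Pi(W-W_0)\Pi\varphi_n-\Pi W(1-\Pi)\varphi_n.
\]
Therefore $d\,\limsup\|\Pi\varphi_n\|\leq C^2/R$. For large $R$ this contradicts $\|\varphi_n\|=1$.
\end{proof}

\begin{Corollary}\label{cor:rational}
If both families of null lines in $\R^2/\Gamma$ are closed, then every real $\Gamma$-periodic solution is of finite type. In particular, a torus as in Remark \ref{rm:converse} whose null curves are closed is of finite type.
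\end{Corollary}
\begin{proof}
Both $k$ and $l$ range over discrete subgroups of $\R$. So for each $R$ only finitely many points of $\Gamma^*$ satisfy $0<|kl|\leq R$. Moreover $W_0\geq1$.
\end{proof}

\section{Solutions of finite type and their periods}
The material of this section is classical, compare \cite{Kot, MS}. We include proofs because we need a version which covers both signs and passes continuously through nodal spectral curves.

\subsection{Spectral data}
Let $\mathcal D_g\subset\R^{2g}$ be the open set of all $\delta=(m_j,s_j)_{j=1}^g$ with $m_j>0$ for which the discs
\[
\Delta_j=\{\lambda\in\C\;|\;|\lambda-m_j|^2\leq|s_j|\}
\]
are pairwise disjoint and do not contain $0$. We allow $s_j=0$, and $\mathcal D_0$ is a point. Outside $\Delta_j$ put
\[
w_j=\sqrt{(\lambda-m_j)^2-s_j},\qquad w_j\sim\lambda\ \text{ at }\infty,
\]
and let $w=w_1\cdots w_g$. The \emph{spectral curve} of $\delta$ is $y^2=\lambda w^2$.

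Let $\Omega$ be the set of $\zeta\in\C\cup\{\infty\}$ with $\zeta^2\notin\bigcup\Delta_j$. Near $\Delta_j$ we use $\lambda$ as a coordinate, taking $\operatorname{Re}\zeta>0$. We denote by $\cO_j$ the ring of functions holomorphic on a neighbourhood of the whole disc $\Delta_j$.

\begin{Lemma}\label{lem:Theta}
\mbox{}
\begin{enumerate}
\item An odd holomorphic function on $\Omega$ which lies in $\C+w_j\cO_j$ near every $\Delta_j$ is zero.
\item There is a unique odd map $\Theta=(p,q)^T$ such that $\Theta-(\zeta,\zeta^{-1})^T$ is holomorphic on $\Omega$ and
\begin{equation}\label{eq:local}
\Theta=\kappa_j+w_jh_j\quad\text{near }\Delta_j,\qquad\kappa_j\in\C^2,\quad h_j\in\cO_j^2.
\end{equation}
\item The vectors $\kappa_j$ are real, $\Theta$ and $h_j$ are real on the real axis, and all of them depend analytically on $\delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $E(\lambda)$ be a polynomial of degree less than $g$ such that $E\,\d\zeta/w$ has period zero around each $\Delta_j$. Then $E(m_j)=0$ whenever $s_j=0$. After cancelling these factors we have a holomorphic differential with vanishing $a$-periods on the smooth curve $y^2=\lambda\prod_{s_j\neq0}w_j^2$. Hence $E=0$. So the map sending $E$ to its $g$ periods is bijective.

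If $\varphi$ is as in (1), then $w\,\partial_\zeta\varphi$ is a function of $\lambda$ which extends across the discs and is $O(\lambda^{g-1})$ at infinity. It is thus a polynomial $E$ with zero periods. This proves (1) and the uniqueness in (2).

For existence, choose $E_1,E_2$ of degree less than $g$ such that
\[
\d p=\frac{\lambda^g+E_1}{w}\,\d\zeta,\qquad\d q=\frac{E_2-w(0)\lambda^{-1}}{w}\,\d\zeta
\]
have zero periods. These forms have no residues at $0$ and $\infty$, so they have odd primitives on $\Omega$. If $s_j=0$, the primitives are holomorphic at $m_j$. If $s_j\neq0$, the forms are holomorphic, exact and anti-invariant on the double cover which $w_j$ defines over a neighbourhood of $\Delta_j$. In both cases \eqref{eq:local} follows.

Reality follows from uniqueness. The polynomials $E_1,E_2$, and hence $\Theta$, are analytic in $\delta$. So are $\kappa_j=\frac1{2\pi i}\oint\Theta\,\d\lambda/w_j$ and, by Cauchy's formula, $h_j$.
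\end{proof}

We call $\kappa=(\kappa_1,\dots,\kappa_g):\mathcal D_g\to\R^{2g}$ the \emph{frequency map}, and we define $\chi=\chi(\delta)$ by
\begin{equation}\label{eq:chi}
p=\zeta+O(\zeta^{-1}),\qquad q=\chi\zeta^{-1}+O(\zeta^{-3})\qquad(\zeta\to\infty).
\end{equation}
By uniqueness, the data $\delta\in\mathcal D_g$ and $(\delta,m,0)\in\mathcal D_{g+1}$ have the same $\Theta$, and
\begin{equation}\label{eq:nodefreq}
\kappa(\delta,m,0)=\big(\kappa(\delta),\Theta(\sqrt m)\big).
\end{equation}

\subsection{The solutions}
Let $\delta\in\mathcal D_g$ satisfy $\varepsilon s_j\geq0$ for all $j$, and take $\sqrt{s_j}$ in $\R_{\geq0}$ or $i\R_{\geq0}$. For $g=0$ we put $\omega_\delta=0$ and $X=e_1$.

For $g\geq1$ put $r=w(0)\in\R^\times$. Consider the complex manifold of quadruples $(\omega,a,b,c)$ where $\omega\in\C$, the polynomials $b,c$ are monic of degree $g$ in $\lambda$, $a=\sum_{n<g}a_n\lambda^n$ is a polynomial, and
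\[
b(0)=re^\omega,\qquad c(0)=re^{-\omega}.
\]
The equations \eqref{eq:Xu} and \eqref{eq:Xv}, together with
\begin{equation}\label{eq:omega}
\omega_u=-a_{g-1},\qquad\omega_v=a_0/r,
\end{equation}
define two holomorphic vector fields on this manifold. We use the initial values
\begin{equation}\label{eq:initial}
\begin{gathered}
a=0,\qquad b=\prod_j(\lambda-m_j-\sqrt{s_j}),\qquad c=\prod_j(\lambda-m_j+\sqrt{s_j}),\\
\omega=\sum_j\operatorname{artanh}(\sqrt{s_j}/m_j).
\end{gathered}
\end{equation}

\begin{Proposition}\label{prp:solution}
These equations define a solution $\omega_\delta$ of \eqref{eq:shG} on $\R^2$ of sign $\varepsilon$, with a polynomial Killing field \eqref{eq:X} satisfying $\det X=w^2$. It depends continuously on $\delta$, and $\omega_{(\delta,m,0)}=\omega_\delta$.
\end{Proposition}
\begin{proof}
The leading coefficient of the first equation of \eqref{eq:Xv} gives $\partial_v\partial_u\omega=-\sinh\omega$. Hence $[\partial_u,\partial_v]X=[X,V_u-U_v+[U,V]]=0$, and the vector fields commute. They preserve $\det X$, which is $w^2$ initially.

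If $\varepsilon=-1$, they preserve the conditions that $\omega$ and $a$ are imaginary and $c=\bar b$. Then $w^2=|b|^2+\lambda|a|^2$ for $\lambda>0$, so $a,b,c$ stay bounded.

If $\varepsilon=1$, all quantities stay real. At a positive root of $b$ or $c$ we have $w^2=-\lambda a^2\leq0$, so the root lies in some interval $\Delta_j\cap\R$. Simple real roots remain real under small perturbations. Hence $b$ and $c$ always have exactly one root in each of these intervals, and again $a,b,c$ stay bounded.

In view of \eqref{eq:omega}, the solution therefore exists on all of $\R^2$. It depends continuously on $r$ and on the initial values. Finally, multiplying $a,b,c$ by $\lambda-m$ turns the solution for $\delta$ into the solution for $(\delta,m,0)$.
\end{proof}

\subsection{Periods and degree}
\begin{Proposition}\label{prp:period}
Let $F$ be the extended frame of $\omega_\delta$.
\begin{enumerate}
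\item If $\gamma\in\R^2$ satisfies $\langle\gamma,\kappa_j\rangle\in2\pi\Z$ for all $j$, then $\gamma$ is a period of $e^{\omega_\delta}$, and on $\Omega\cap\C^\times$ we have
\begin{equation}\label{eq:monodromy}
F(\gamma)=\cos\varphi\,\id+\frac{\sin\varphi}{w}X_0,\qquad\varphi=\tfrac12\langle\gamma,\Theta\rangle.
\end{equation}
\item If all $s_j$ are nonzero, every polynomial Killing field of $\omega_\delta$ has degree at least $2g$. We then say that $\omega_\delta$ has \emph{spectral genus} $g$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $J=X/w=F^{-1}J_0F$, so that $J^2=-\id$. By \eqref{eq:omega} we have $U-\frac12\zeta J=O(\zeta^{-1})$ at $\infty$. By the conditions on $b(0)$ and $c(0)$, the matrix $V-\frac12\zeta^{-1}J$ is holomorphic at $0$. The maps
\[
G_\infty=\exp(-\tfrac12u\zeta J_0)F,\qquad G_0=\exp(-\tfrac12v\zeta^{-1}J_0)F
\]
have Maurer--Cartan forms $\alpha-\frac12\zeta J\,\d u$ and $\alpha-\frac12\zeta^{-1}J\,\d v$. So $G_\infty$ is holomorphic at $\zeta=\infty$ with value $\id$, and $G_0$ is holomorphic at $\zeta=0$.

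(1) Let $M=\exp(\varphi J_0)$ be the right-hand side of \eqref{eq:monodromy}. Near $\Delta_j$ we have $\varphi\in\pi\Z+w_j\cO_j$. As $\varphi$ is odd, $M$ extends to a holomorphic map $\C^\times\to{\rm SL}_2\C$. By the properties of $G_0$ and $G_\infty$, the product $M^{-1}F(\gamma)$ is holomorphic on the Riemann sphere and equals $\id$ at $\infty$. Hence $F(\gamma)=M$. This matrix commutes with $X_0$, so $X(\gamma)=X_0$. Thus $X$, and with it $e^{\omega_\delta}$, has period $\gamma$.

(2) Let $Y$ be a polynomial Killing field. Then
\[
\exp(-\tfrac12u\zeta J_0)\,Y_0\exp(\tfrac12u\zeta J_0)=G_\infty YG_\infty^{-1}
\]
is meromorphic at $\infty$. In a holomorphic eigenbasis of $J_0$ its off-diagonal entries are those of $Y_0$ multiplied by $e^{\pm iu\zeta}$, so they vanish. Hence $Y_0$ is a rational multiple of $X_0$. By \eqref{eq:initial}, $X_0$ has no zero in $\C$, so the multiplier is a polynomial.
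\end{proof}

\section{Isoperiodic deformations}
We now describe the infinitesimal deformations which preserve the frequencies up to a linear change of $(u,v)$. We then isolate a nondegeneracy condition which is inherited when a distant node is added.

\subsection{Infinitesimal deformations}
Put $D=\zeta\partial_\zeta=2\lambda\partial_\lambda$. Let $\cW_\delta$ be the real vector space of odd $\C^2$-valued maps $\Psi$ on $\Omega$ which are real on the real axis, holomorphic except for at most simple poles at $0$ and $\infty$, and satisfy
\begin{equation}\label{eq:W}
\Psi\in w_j^{-1}\cO_j\,h_j+w_j\cO_j^2\qquad\text{near every }\Delta_j.
\end{equation}
Condition \eqref{eq:W} is stable under multiplication by $\cO_j$. Let $Z_\Psi$ be the unique real $2\times2$ matrix for which $\Psi-Z_\Psi\Theta$ has no poles. For example, $D\Theta\in\cW_\delta$ and $Z_{D\Theta}=e_3$.

\begin{Lemma}\label{lem:variation}
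The elements of $\cW_\delta$ are exactly the maps $\dot\Theta+Z\Theta$, where the dot is the derivative along a vector $\dot\delta\in\R^{2g}$, the matrix $Z$ is real, and $\dot\kappa_j+Z\kappa_j=0$ for all $j$.
\end{Lemma}
\begin{proof}
Differentiating \eqref{eq:local} gives
\begin{equation}\label{eq:dot}
\dot\Theta+Z\Theta=(\dot\kappa_j+Z\kappa_j)+\frac{\ell_j}{w_j}h_j+w_j(\dot h_j+Zh_j),
\end{equation}
where $\ell_j=-\dot m_j(\lambda-m_j)-\dot s_j/2$. This proves one inclusion.

Conversely, let $\Psi\in\cW_\delta$. After division by $w_j^2$, we may take the coefficient of $h_j/w_j$ in \eqref{eq:W} to be a real polynomial of degree at most one. Choose $\dot\delta$ so that this polynomial is $\ell_j$, and put $Z=Z_\Psi$. Lemma \ref{lem:Theta}(1) gives $\dot\Theta+Z\Theta-\Psi=0$. Thus the constant $\dot\kappa_j+Z\kappa_j$ lies in $w_j\cO_j^2$, and so it vanishes.
\end{proof}

In particular, if $\d\kappa$ is invertible at $\delta$, then $\Psi\mapsto Z_\Psi$ is an isomorphism of $\cW_\delta$ onto $\mathfrak{gl}_2\R$.

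\begin{Lemma}\label{lem:T}
Let $\Psi\in\cW_\delta$ and $Z=Z_\Psi$. Then, for some real constant $\tau$,
\[
T_\Psi:=\det(\Psi,D\Theta)=-Z_{21}\lambda+\tau-Z_{12}\lambda^{-1}.
\]
\end{Lemma}
\begin{proof}
The function $T_\Psi$ is even in $\zeta$. Both columns satisfy \eqref{eq:W} and $\det(h_j,h_j)=0$, so $T_\Psi\in\cO_j$. Hence it is holomorphic for $\lambda\in\C^\times$. Its principal parts are read off from those of $\Psi$ and $D\Theta$.
\end{proof}

If $\d\kappa$ is invertible, we denote by $\Psi_1$ the element with $Z_{\Psi_1}=\id$. By Lemma \ref{lem:T}, $\theta:=T_{\Psi_1}$ is a real number. It depends continuously on $\delta$.

\begin{Definition}
Spectral data $\delta$ are \emph{regular} if $\d\kappa$ is invertible at $\delta$ and
\[
\chi>0,\qquad\theta\neq0,\qquad\frac1\theta+\frac1\chi>0.
\]
\end{Definition}

Regularity is an open condition.

\begin{Example}\label{ex:regular}
For $g=0$ we have $\Psi_1=\Theta=(\zeta,\zeta^{-1})^T$, $\chi=1$ and $\theta=-2$. So the point of $\mathcal D_0$ is regular.
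\end{Example}

\subsection{Adding a node}
\begin{Proposition}\label{prp:node}
If $\delta\in\mathcal D_g$ is regular, then $\delta^*=(\delta,m,0)$ is regular for all sufficiently large $m$, locally uniformly in $\delta$.
\end{Proposition}
\begin{proof}
Let $K$ be the value of $\frac12\det(D\Theta,D^2\Theta)$ at $\lambda=m$. By \eqref{eq:chi}, $K\to\chi$ as $m\to\infty$, locally uniformly in $\delta$. We take $m$ so large that
\begin{equation}\label{eq:K}
K>0,\qquad\theta^{-1}+K^{-1}>0.
\end{equation}
Near $m$ write $\Theta=\kappa_{g+1}+(\lambda-m)h$. Then $K=8m^3\det(h,h_\lambda)(m)$, and in particular $h(m)\neq0$.

Let $\Psi^*\in\cW_{\delta^*}$ satisfy $Z_{\Psi^*}=z\id$. Near $m$ we have
\[
\Psi^*\in\frac{\ell}{\lambda-m}h+(\lambda-m)\cO_{g+1}^2
\]
with a real polynomial $\ell$ of degree at most one. Put $\beta=\ell(m)/(4m^2)$ and
\[
\Psi=\Psi^*-\beta\,\frac{\lambda+m}{\lambda-m}\,D\Theta.
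\]
The poles at $m$ cancel, so $\Psi\in\cW_\delta$. The factor $(\lambda+m)/(\lambda-m)$ equals $1$ at $\infty$ and $-1$ at $0$. Hence $Z_\Psi=(z-\beta)\id$, that is, $\Psi=(z-\beta)\Psi_1$. It follows that
\[
T_{\Psi^*}=T_\Psi=(z-\beta)\theta.
\]
On the other hand $D\Theta=2\lambda(h+(\lambda-m)h_\lambda)$, and evaluation at $m$ gives
\[
T_{\Psi^*}=2m\,\ell(m)\det(h,h_\lambda)(m)=\beta K.
\]
Combining the two expressions, we obtain
\begin{equation}\label{eq:recursion}
z=\Big(\frac1\theta+\frac1K\Big)T_{\Psi^*}.
\end{equation}

Now let $(\dot\delta,\dot m,\dot s)$ lie in the kernel of $\d\kappa$ at $\delta^*$, and apply the above to $\Psi^*=\dot\Theta$, for which $z=0$. By \eqref{eq:K} and \eqref{eq:recursion} we get $T_{\Psi^*}=0$, hence $\beta=0$ and $\Psi^*=0$. Since $h(m)\neq0$, formula \eqref{eq:dot} forces $\dot m=\dot s=0$. Then $\dot\delta=0$ by \eqref{eq:nodefreq}. So $\d\kappa$ is invertible at $\delta^*$.

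Finally, \eqref{eq:recursion} with $z=1$ shows that $\theta(\delta^*)>0$, while $\chi(\delta^*)=\chi(\delta)>0$.
\end{proof}

\section{Tori of infinite type}
In this section we impose the closing conditions and show that every family of closed solutions bifurcates at a dense set of parameters. Iterating the bifurcation yields Theorem \ref{thm:main}. The last subsection applies the same iteration to KdV.

\subsection{Closing conditions}
\begin{Definition}
A lattice $\Gamma_0$ is \emph{resonant} if $\Gamma_0^*$ contains a sequence $(k_n,l_n)$ with $k_n\to\infty$, $l_n>0$ and $k_nl_n\to0$.
\end{Definition}

Almost every real number has unbounded partial quotients of even index and of odd index. Its convergents $i/n$ therefore include approximations from either side with error $o(n^{-2})$. Applying this to the slope of the line $l=0$ in a basis of $\Gamma_0^*$, we see that almost every lattice is resonant.

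We treat two closing problems together. Each is given by an invertible real matrix $A(\delta,\mu)$.
\begin{itemize}
\item[(A)] Here $\mu>1$, and $A$ is the inverse of the matrix with columns $\Theta(\mu)$ and $\Theta(1/\mu)$. It is defined on the open set where $\mu^{\pm1}\in\Omega$, these columns are independent, and $D\Theta(\mu^{\pm1})\neq0$. For $g=0$ this holds for every $\mu>1$.
\item[(B)] Here $\mu>0$ and $A=\mu B$, where the rows of $2\pi B$ form a basis of a fixed resonant lattice $\Gamma_0$.
\end{itemize}
In both cases let $\gamma_1,\gamma_2$ be the rows of $2\pi A$, let $\Gamma$ be the lattice they span, and put
\[
\nu(\delta,\mu)=(A\kappa_1,\dots,A\kappa_g)\in\R^{2g}.
\]
If $\nu\in\Z^{2g}$, then $e^{\omega_\delta}$ is $\Gamma$-periodic by Proposition \ref{prp:period}. In case (A), formula \eqref{eq:monodromy} gives in addition
\begin{equation}\label{eq:closed}
F_\mu(\gamma_1)=F_{1/\mu}(\gamma_2)=-\id,\qquad F_\mu(\gamma_2)=F_{1/\mu}(\gamma_1)=\id.
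\end{equation}

\begin{Lemma}\label{lem:ift}
If $\delta$ is regular, then the partial derivative $\partial_\delta\nu$ is invertible.
\end{Lemma}
\begin{proof}
This is clear in case (B). In case (A), let $\dot\delta$ lie in the kernel. By Lemma \ref{lem:variation}, the map $\Psi=\dot\Theta+A^{-1}\dot A\,\Theta$ belongs to $\cW_\delta$. Since $A\Theta(\mu^{\pm1})$ is constant, $\Psi$ vanishes at $\zeta=\mu^{\pm1}$. Hence
\[
\frac{\lambda}{(\lambda-\mu^2)(\lambda-\mu^{-2})}\,\Psi
\]
is an element of $\cW_\delta$ without poles, and so it is zero. Thus $\Psi=0$, which gives $\dot A=0$, then $\dot\kappa=0$, and finally $\dot\delta=0$.
\end{proof}

\begin{Definition}
Fix a sign $\varepsilon$ and one of the problems (A), (B). A \emph{branch of genus $g$} over an open interval $\cJ$ is an analytic map $\mu\mapsto\delta(\mu)\in\mathcal D_g$ such that each $\delta(\mu)$ is regular, $\varepsilon s_j>0$ for all $j$, and $\nu(\delta(\mu),\mu)$ is a constant element of $\Z^{2g}$. We write $\omega_\mu$ for $\omega_{\delta(\mu)}$.
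\end{Definition}

By Example \ref{ex:regular} there is a branch of genus $0$ over the whole range of $\mu$; we denote its matrix by $A_0(\mu)$. Along any branch a dot denotes the total derivative in $\mu$, and we put
\[
Z=A^{-1}\dot A,\qquad\Psi=\dot\Theta+Z\Theta\in\cW_{\delta(\mu)}.
\]

\begin{Lemma}\label{lem:resonance}
Consider a branch over $\cJ$ and a compact interval $\cJ'\subset\cJ$ of positive length. There are pairs $(\mu_*,\zeta_*)$, with $\mu_*\in\cJ'$ and $\zeta_*>0$ arbitrarily large, at which $A\Theta\in\Z^2$ and $T_\Psi\neq0$.
\end{Lemma}
\begin{proof}
Case (A). Differentiating the constant vectors $A\Theta(\mu^{\pm1})$ gives
\begin{equation}\label{eq:sympoints}
\Psi(\mu^{\pm1})=\mp\mu^{-1}D\Theta(\mu^{\pm1}).
\end{equation}
So $T_\Psi$ vanishes at $\lambda=\mu^{\pm2}$. We claim that $Z_{21}\neq0$. Otherwise Lemma \ref{lem:T} shows that $T_\Psi=0$ and that $Z$ is diagonal. Then $\Psi=z\Psi_1+\beta D\Theta$ with $z\theta=0$. Thus $\Psi=\beta D\Theta$, which contradicts \eqref{eq:sympoints}. It follows also that $T_\Psi$ has no zeros besides $\lambda=\mu^{\pm2}$.

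Let $e(\mu)$ be the first column of $A$. Then $\det(e,\dot e)=Z_{21}\det A\neq0$. We can therefore choose $\mu_0$ in the interior of $\cJ'$ and $x_0>0$ with $x_0e(\mu_0)\in\Z^2$. By \eqref{eq:chi}, the map $(\mu,x,\sigma)\mapsto\sigma A\Theta(x/\sigma)$ is analytic near $(\mu_0,x_0,0)$ and equals $xe(\mu)$ for $\sigma=0$. The implicit function theorem with $\sigma=1/n$ yields $(\mu_n,x_n)\to(\mu_0,x_0)$ such that $A\Theta(nx_n)=nx_0e(\mu_0)\in\Z^2$ at $\mu=\mu_n$.

Case (B). Now $Z=\mu^{-1}\id$, so $T_\Psi=\theta/\mu$ is nowhere zero. Evaluating $T_\Psi$ at $\infty$ by \eqref{eq:chi} gives $\theta/\mu=-\dot\chi-2\chi/\mu$. Hence $\mu^2\chi$ is not constant on $\cJ'$.

We have $q/p=\chi\lambda^{-1}+O(\lambda^{-2})$ with $\chi>0$. So for large $n$ the equation $q/p=l_n/k_n$ has a solution $\zeta_n(\mu)>0$ which is continuous on $\cJ'$ and tends uniformly to $\infty$. Write $\mu\Theta(\zeta_n(\mu))=x_n(\mu)(k_n,l_n)^T$. Then $x_n>0$, and
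\[
k_nl_n\,x_n(\mu)^2=\mu^2pq\longrightarrow\mu^2\chi
\]
uniformly on $\cJ'$. Since $k_nl_n\to0$, the oscillation of $x_n$ tends to infinity. So $x_n$ takes an integer value for large $n$, and at such a point $A\Theta\in\Z^2$.
\end{proof}

\subsection{Bifurcation}
Fix $0<\eta<1$, and let $\mathcal T\subset\C^2$ be the tube $|\operatorname{Im}u|,|\operatorname{Im}v|\leq1$. We call a branch \emph{small} if, for every $\mu$ in its interval, $\omega_\mu$ is $\Gamma$-periodic, extends holomorphically to a neighbourhood of $\mathcal T$, and
\[
\max_{\mathcal T}|\omega_\mu|<\eta,\qquad\|A_0^{-1}A-\id\|<\eta.
\]
The branch of genus $0$ is small.

\begin{Proposition}\label{prp:bifurcation}
Consider a small branch of genus $g$ over $\cJ$. There are a point $\mu_*\in\cJ$, an open interval $\cJ^*\subset\cJ$ with endpoint $\mu_*$, and a small branch of genus $g+1$ over $\cJ^*$ whose solutions tend to $\omega_{\mu_*}$ as $\mu\to\mu_*$.
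\end{Proposition}
\begin{proof}
Choose $(\mu_*,\zeta_*)$ as in Lemma \ref{lem:resonance}. By Proposition \ref{prp:node} we may take $\zeta_*>\mu_*$ so large that $\delta^*=(\delta(\mu_*),\zeta_*^2,0)$ is regular. By \eqref{eq:nodefreq} we have $\nu(\delta^*,\mu_*)\in\Z^{2g+2}$. Lemma \ref{lem:ift} then provides an analytic arc $\delta^*(\mu)$ of regular data through $\delta^*$ along which $\nu$ is constant.

We claim that $\dot s_{g+1}(\mu_*)\neq0$. Otherwise the arc is tangent to the hyperplane $s_{g+1}=0$, on which $\nu$ equals $\big(\nu(\delta,\mu),A\Theta(\sqrt{m_{g+1}})\big)$. By Lemma \ref{lem:ift}, the first $2g$ components of its velocity are then the velocity of the given branch. The last two components of $\dot\nu=0$ become
\[
\Psi(\zeta_*)+\frac{\dot m_{g+1}}{2m_{g+1}}D\Theta(\zeta_*)=0.
\]
This contradicts $T_\Psi\neq0$ at $\zeta_*$.

Hence $\varepsilon s_{g+1}>0$ on one side of $\mu_*$, and there the arc is a branch of genus $g+1$. Its solutions tend to $\omega_{\mu_*}$ by Proposition \ref{prp:solution}.

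It remains to show that this branch is small near $\mu_*$. The inequality for $A$ holds by continuity. Choose an open disc about $0$ in $\R^2$ containing the closed parallelogram spanned by $\gamma_1,\gamma_2$ for all $\mu$ near $\mu_*$. Let $Q$ be the compact convex part of $\mathcal T$ lying over the closed disc.

The solution $\omega_{\mu_*}$ is holomorphic near $Q$. Hence so are its frame and the Killing field $X=F^{-1}X_0F$ belonging to $\delta^*$. Integrate \eqref{eq:Xu}, \eqref{eq:Xv} and \eqref{eq:omega} along rays from $0$ in $\C^2$. By continuous dependence on $r$ and on the initial values, the new solutions are holomorphic near $Q$ and have modulus less than $\eta$ on $Q$, provided $\mu$ is close to $\mu_*$. Their exponentials are $\Gamma$-periodic and $2\eta<2\pi$, so they are $\Gamma$-periodic themselves. Translating by $\Gamma$ extends them, with the same bound, to a neighbourhood of $\mathcal T$.
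\end{proof}

\subsection{The main theorem}
\begin{Theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item For every $H$ in a residual subset of $(1,\infty)$, the homogeneous torus of mean curvature $H$ in $\AdS$ is a $C^\infty$-limit of real analytic, embedded, timelike tori of constant mean curvature $H$ and of infinite type. For each $g$ it is also such a limit of tori of spectral genus $g$.
\item There are real analytic Lorentz harmonic maps of infinite type from flat Lorentz tori into $\mathbb S^2$.
\item Let $\Gamma_0$ be a resonant lattice. For every $\mu$ in a residual subset of $(0,\infty)$, each of the equations
\[
\omega_{uv}+\sinh\omega=0,\qquad\phi_{uv}+\sin\phi=0
\]
has arbitrarily small, real-valued, real analytic solutions of infinite type which are periodic under $\mu\Gamma_0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Fix $\varepsilon$, $\eta$ and one of the problems (A), (B). We construct families $\mathcal B_g$ of small branches of genus $g$, over pairwise disjoint intervals with dense union. Each member of $\mathcal B_g$ comes with positive numbers $d_1,\dots,d_g$ such that, on its whole interval,
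\begin{equation}\label{eq:distance}
\operatorname{dist}(\omega_\mu,\cS_j)>d_j\qquad(1\leq j\leq g).
\end{equation}
Each member of $\mathcal B_{g+1}$ lies over a subinterval of the interval of a member of $\mathcal B_g$, and inherits its numbers $d_1,\dots,d_g$.

Let $\mathcal B_0$ consist of the branch of genus $0$. Restrict a member of $\mathcal B_g$ to an arbitrary open subinterval and apply Proposition \ref{prp:bifurcation}. Near $\mu_*$ the new branch satisfies \eqref{eq:distance}. By Proposition \ref{prp:period}(2), its solutions lie outside the closed set $\cS_{g+1}$. After shrinking its interval we can therefore choose $d_{g+1}$. Since this works inside every subinterval, a maximal family of such branches over disjoint intervals covers a dense set. We take it as $\mathcal B_{g+1}$.

The set of $\mu$ covered by every $\mathcal B_g$ is residual. Such a $\mu$ determines solutions $\omega_g$ of spectral genus $g$, matrices $A_g$, and a single sequence $d_j>0$. By smallness and Montel's theorem, along a subsequence the $A_g$ converge to an invertible matrix $A$, and the $\omega_g$ converge locally uniformly in the interior of $\mathcal T$.

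The limit $\omega$ is a real analytic solution of sign $\varepsilon$ with $|\omega|\leq\eta$. It is periodic under the rows $\gamma_1,\gamma_2$ of $2\pi A$. By \eqref{eq:distance} its distance from $\cS_j$ is at least $d_j$ for every $j$, so it is of infinite type. In case (A) the identities \eqref{eq:closed} pass to the limit.

We now intersect the residual sets for $\varepsilon=\pm1$ and $\eta=\frac12,\frac13,\dots$. Problem (B) gives (3). Problem (A) with $\varepsilon=-1$ gives (2), because \eqref{eq:closed} makes the map \eqref{eq:harmonic} with $\zeta=\mu$ doubly periodic.

For (1) take problem (A) with $\varepsilon=1$. By \eqref{eq:closed}, the immersion $f$ of Proposition \ref{prp:sym} changes sign under $\gamma_1$ and under $\gamma_2$. So it has the periods $\gamma_1\pm\gamma_2$. As $\eta\to0$ we have $A\to A_0$, and $\omega\to0$ with all derivatives by Cauchy's estimates. In the linear coordinates defined by $\gamma_1,\gamma_2$, the tori thus converge smoothly to the embedding of Example \ref{ex:vacuum}. Hence they are embedded for small $\eta$. The same argument applies to each $\omega_g$. Finally, $\mu\mapsto H$ in \eqref{eq:H} is a homeomorphism of $(1,\infty)$.
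\end{proof}

\begin{Remark}
The tori in (1) of infinite type, or of spectral genus at least two, admit no one-parameter group of ambient symmetries. By Remark \ref{rm:converse}, such a group would act by translations in some direction $\gamma\neq0$ and would preserve $\omega$. Then $\zeta\alpha(\gamma)$ would be a polynomial Killing field of degree at most two.
\end{Remark}

\begin{Corollary}
For almost every $\rho>0$ there is a residual set of $L>0$ for which each of the equations
\[
\omega_{tt}-\omega_{xx}+\sinh\omega=0,\qquad\phi_{tt}-\phi_{xx}+\sin\phi=0
\]
has real analytic solutions of infinite type with period $L$ in $x$ and period $\rho L$ in $t$. If $\rho$ is rational, all smooth real solutions of the first equation with such periods are of finite type.
\end{Corollary}
\begin{proof}
Put $t=u+v$ and $x=u-v$. For $L=1$ the dual lattice consists of the points $2\pi(n/\rho+j,\,n/\rho-j)$ with $n,j\in\Z$. The lattice is therefore resonant for almost every $\rho$, and Theorem \ref{thm:main}(3) applies. For rational $\rho$ use Corollary \ref{cor:rational}.
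\end{proof}

\subsection{The KdV equation}
Consider real solutions of $y_t=-y_{xxx}+6yy_x$ on $\R/\Z$ with mean zero. For this equation two published results can replace Sections 3 and 4.
\begin{itemize}
\item[(K1)] By \cite{KP}, there are Birkhoff coordinates $y\mapsto(z_n)_{n\geq1}$, $z_n\in\C$. For each integer $N\geq0$ they map the mean-zero functions in $H^N$ diffeomorphically onto the sequences with $\sum n^{2N+1}|z_n|^2<\infty$. The $n$-th gap of $-\partial_x^2+y$ is open exactly when $z_n\neq0$. The KdV Hamiltonian $\mathcal H$ depends only on the actions $I_n=|z_n|^2/2$, and the flow rotates $z_n$ with frequency $\varpi_n=\partial\mathcal H/\partial I_n$.
\item[(K2)] By \cite{KMMT}, the function $\mathcal H-\sum(2\pi n)^3I_n$ of the actions extends analytically to a neighbourhood of $0$ in $\ell^2$, and its Hessian is negative definite near $0$.
\end{itemize}

\begin{Theorem}\label{thm:kdv}
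For every $\mu$ in a residual subset of $(0,\infty)$, the KdV equation has a smooth solution with period $1$ in $x$, period $\mu$ in $t$, and infinitely many open gaps.
\end{Theorem}
\begin{proof}
Choose $\eta>0$ such that (K2) holds on a neighbourhood of the closed $\eta$-ball in $\ell^2$. A branch now consists of a finite set $S$ of indices, numbers $d_n>0$ for $n\in S$, and an analytic map $\mu\mapsto I(\mu)$ on an open interval, with $I_n=0$ for $n\notin S$ and
\[
\sum_ne^nI_n<\eta,\qquad I_n>d_n,\quad\mu\varpi_n(I)\in2\pi\Z\quad(n\in S).
\]
We start with $S=\emptyset$ over $(0,\infty)$.

On any compact subinterval of the interval of a branch, (K2) gives
\[
\frac{\d}{\d\mu}\big(\mu\varpi_n(I(\mu))\big)=(2\pi n)^3+O(1)\qquad(n\to\infty).
\]
So for some large $n\notin S$ the function $\mu\varpi_n$ crosses $2\pi\Z$ with nonzero derivative at a point $\mu_*$ of that subinterval.

Put $S^*=S\cup\{n\}$. By (K2), the matrix $(\partial\varpi_i/\partial I_j)_{i,j\in S^*}$ is invertible. Hence there is an analytic arc $I^*(\mu)$ through $I(\mu_*)$, supported in $S^*$, along which $\mu\varpi_i$ is constant for all $i\in S^*$. If $\dot I^*_n(\mu_*)$ were zero, the equations for $i\in S$ would force this arc to be tangent to the given branch. The derivative of $\mu\varpi_n$ along the branch would then vanish, which it does not. So $I_n^*>0$ on one side of $\mu_*$. On a small interval there we obtain a branch with index set $S^*$ and the same $d_i$ for $i\in S$.

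As in the proof of Theorem \ref{thm:main}, maximal disjoint families give a residual set of $\mu$, each of which lies in an infinite nested sequence of branches. The corresponding actions satisfy $I_n\leq\eta e^{-n}$, so a subsequence converges in $\ell^2$. The support of the limit $I$ is the infinite union of the index sets, and $\mu\varpi_n(I)\in2\pi\Z$ on this support. By (K1), any initial datum with these actions gives the required solution.
\end{proof}

\end{document}
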